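\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Necessary and sufficient conditions in the functional limit theorem for perturbed random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A centered random walk on the integers with finite variance, modified on a finite set (a membrane) from which it makes integrable jumps, is known to scale to a skew Brownian motion. We study chains whose jump distribution may be different at every site, may have infinite variance within the Gaussian domain of attraction, and is arbitrary on the membrane. We prove that a scaling limit exists if and only if the invariant measure is regularly varying of index in $[1,2)$ and asymptotically balanced between the two half-lines. The limit is then a skew Brownian motion or a Brownian motion that leaves zero by jumps. When the local biases of the chain are summable, the criterion is made explicit: integrable jumps always give a skew Brownian motion, and for non-integrable jumps, under a further summability condition, convergence is equivalent to balanced regular variation of their truncated means. Summability of the biases cannot be replaced by any weaker bound on their size. Finally, a finite membrane with integrable jumps has no effect on the limit of a walk with infinite variance in the Gaussian domain of attraction.
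\end{abstract}

\section{Introduction and main results}

Throughout, $D=D[0,\infty)$ is the space of c\`adl\`ag functions with the $J_1$-topology, $\Rightarrow$ stands for weak convergence, and $W$ is a standard Brownian motion. By Donsker's theorem, a centered random walk with variance $\sigma^2$ converges to $\sigma W$ under diffusive scaling. Iksanov and Pilipenko \cite{IP} changed the jumps of an integer-valued walk on a membrane $A=\{-m,\dots,m\}$. They obtained a skew Brownian motion in the limit, provided that the jumps from $A$ are integrable and the other jumps are bounded by $2m+1$. Our aim is to decide exactly when a limit exists, in a model in which every site may be perturbed.

Let $(X(k))_{k\ge0}$ be an irreducible Markov chain on $\Z$ with an arbitrary fixed starting point. Let $\xi_x$ be distributed as its jump from $x$. \emph{Nothing is assumed about $\xi_j$ for $j\in A$.} For $x\notin A$ put
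\[
b(x):=\E\xi_x,\qquad \theta(x):=\frac{|\E\xi_x|}{\E|\xi_x|}.
\]
We call $\theta(x)$ the local bias. We assume that, for a slowly varying function $L$ and some $\sigma_\pm\in(0,\infty)$,
\begin{itemize}
\item[(A1)] as $r\to\infty$,
\[
\sup_{x\notin A}\E\xi_x^2\1_{\{|\xi_x|\le r\}}=O(L(r)),\qquad
\sup_{x\notin A}\E|\xi_x|\1_{\{|\xi_x|> r\}}=o(L(r)/r);
\]
\item[(A2)] $\E\xi_x^2\1_{\{|\xi_x|\le |x|\}}\sim\sigma_\pm^2L(|x|)$ as $x\to\pm\infty$;
\item[(A3)] $\sum_{r<|x|\le2r}\theta(x)\to0$ as $r\to\infty$.
\end{itemize}
Conditions (A1) and (A2) hold with $L\equiv1$ if $(\xi_x^2)_{x\notin A}$ is uniformly integrable and $\E\xi_x^2\to\sigma_\pm^2$. All three hold if the $\xi_x$, $x\notin A$, have a common centered distribution in the domain of attraction of the normal law, $L$ being its truncated second moment. Choose $a_n\to\infty$ with $nL(a_n)/a_n^2\to1$. This sequence is regularly varying of index $1/2$, and we take $a_n=\sqrt n$ if $L\equiv1$. Set
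\[
X_n(t):=X([nt])/a_n,\qquad t\ge0 .
\]

We next describe the limits. Put $\sigma(y):=\sigma_+$ for $y\geq 0$ and $\sigma(y):=\sigma_-$ for $y<0$. Let $\cC$ be the class of bounded continuous $f:\R\to\R$ which are $C^2$ on $\R\setminus\{0\}$, with $f''$ bounded and vanishing at infinity. For such $f$ the derivative is bounded and $f'(0\pm)$ exist. Put $\cA f(y):=\sigma^2(y)f''(y)/2$ for $y\ne0$. Define $\cA f(0)$ by continuity if possible, and as $0$ otherwise. Given $\alpha\in(0,1]$ and $w=(w_+,w_-)\in[0,\infty)^2\setminus\{(0,0)\}$, set
\[
Bf:=\begin{cases}
w_+f'(0+)-w_-f'(0-),&\alpha=1,\\[1mm]
\displaystyle\alpha(1-\alpha)\int_0^\infty\frac{w_+(f(y)-f(0))+w_-(f(-y)-f(0))}{y^{1+\alpha}}\,\dd y,&\alpha<1.
\end{cases}
\]
Let $Z_{\alpha,w}$ be the Feller process, started at $0$, generated by $\cA$ on the domain
\[
\cD:=\{f\in\cC:\ f,\ \cA f\in C_0(\R),\ Bf=0\}
\]
(see Lemma \ref{l:limit}). The skew Brownian motion $W_\gamma$, $\gamma\in[-1,1]$, is generated by $f''/2$ under the condition $(1+\gamma)f'(0+)=(1-\gamma)f'(0-)$, see \cite{Lejay}. Hence, in distribution,
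\[
Z_{1,w}=\sigma(W_\gamma)W_\gamma,\qquad
\gamma=\frac{w_+/\sigma_+-w_-/\sigma_-}{w_+/\sigma_++w_-/\sigma_-}.
\]
For $\alpha<1$ we get a two-sided version of a process from \cite{IM}. It leaves $0$ by jumps, with intensity proportional to $w_\pm|y|^{-1-\alpha}\dd y$.

Under (A1)--(A3) the chain $X$ is recurrent (Lemma \ref{l:hit}). Let $\mu$ be its invariant measure, normalized by $\mu(0)=1$, and put
\[
M_\pm(r):=\sum_{0<\pm x\le r}\mu(x),\qquad M(r):=\sum_{|x|\le r}\mu(x).
\]

\begin{thm}\label{t:1}
Under {\rm(A1)--(A3)} the following are equivalent:
\begin{itemize}
\item[\rm(i)] $X(n)/a_n$ converges in distribution;
\item[\rm(ii)] $X_n$ converges weakly in $D$;
\item[\rm(iii)] $M$ is regularly varying of index $2-\alpha$ for some $\alpha\in(0,1]$, and the limits $c_\pm:=\lim_{r\to\infty}M_\pm(r)/M(r)$ exist.
\end{itemize}
In this case $X_n\Rightarrow Z_{\alpha,w}$ with $w_\pm=c_\pm\sigma_\pm^2$.
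\end{thm}

The second theorem gives conditions in terms of the jumps. For $x\notin A$ let
\[
\kappa(x):=\E|x+\xi_x|\1_{\{x(x+\xi_x)<0\}}
\]
be the mean overshoot of the origin in one step from $x$. We shall sometimes assume that
\begin{equation}\label{K}
\sum_{x\notin A}\frac{\kappa(x)}{\E|\xi_x|}<\infty .
\end{equation}
This holds if $L\equiv1$ and the $|\xi_x|$, $x\notin A$, are stochastically dominated by a square integrable $\zeta$. Indeed, then $\kappa(x)\le\E(\zeta-|x|)^+$, and $\inf_{x\notin A}\E|\xi_x|>0$ by (A2). Finally, put
\[
\ell_\pm(r):=\sum_{j\in A}\mu(j)\,\E(\xi_j^\pm\wedge r),\qquad \ell:=\ell_++\ell_- .
\]
The weights $\mu(j)$, $j\in A$, are proportional to the stationary distribution of the finite chain obtained by observing $X$ on $A$.

\begin{thm}\label{t:2}
Assume {\rm(A1)}, {\rm(A2)} and $\sum_{x\notin A}\theta(x)<\infty$.

\noindent{\rm(a)} Let $\E|\xi_j|<\infty$ for all $j\in A$. Then $X_n\Rightarrow Z_{1,w}$, where $w$ is as follows. If $\sum_{x\notin A}\mu(x)\kappa(x)<\infty$, which is the case under \eqref{K}, then
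\begin{equation}\label{w}
w_\pm=\sum_{x\in\Z}\mu(x)\big(\E(x+\xi_x)^\pm-x^\pm\big);
\end{equation}
both series converge absolutely and have positive sums. Otherwise $w_+=w_-=1$.

\noindent{\rm(b)} Let $\E|\xi_j|=\infty$ for some $j\in A$, and let \eqref{K} hold. Then $X_n$ converges weakly if and only if $\ell$ is regularly varying of index $1-\alpha$ for some $\alpha\in(0,1]$ and the limits $w_\pm:=\lim_{r\to\infty}\ell_\pm(r)/\ell(r)$ exist. In this case $X_n\Rightarrow Z_{\alpha,w}$.
\end{thm}

\begin{cor}\label{c:inf}
Let $\xi_x$ be distributed as $\xi$ for all $x\notin A$, where $\E\xi=0$, $\E\xi^2=\infty$ and $L(r)=\E\xi^2\1_{\{|\xi|\le r\}}$ is slowly varying. If $\E|\xi_j|<\infty$ for all $j\in A$, then $X_n\Rightarrow W$.
\end{cor}

\begin{rem}
If the jumps outside $A$ have a common centered distribution with finite variance, Theorem \ref{t:2} settles the question of convergence for every membrane that keeps the chain irreducible. For integrable jumps it gives
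\[
\gamma=\frac{\sum_{j\in A}\mu(j)\E\xi_j}{\sum_{x\in\Z}\mu(x)(\E|x+\xi_x|-|x|)} .
\]
Integrability is not necessary for a skew Brownian limit. If $r\PP\{\pm\xi_j>r\}\to t_j^\pm\in[0,\infty)$, not all of these limits being zero, then the limit is skew Brownian with $\gamma=\sum_j\mu(j)(t_j^+-t_j^-)/\sum_j\mu(j)(t_j^++t_j^-)$.
\end{rem}

\begin{rem}
The summability of $\theta$ in Theorem \ref{t:2} is sharp. Let $\PP\{\xi_x=\pm1\}=(1\pm b(x))/2$ for all $x$, where $|b(x)|<1$ and $\theta=|b|$ satisfies (A3). Put $S_r:=\sum_{|x|\le r}\operatorname{artanh}b(x)$. Since $\mu(x+1)/\mu(x)=(1+b(x))/(1-b(x+1))$, the sequences $\mu(\pm r)$ are slowly varying and $\mu(r)/\mu(-r)\sim e^{2S_r}$. By Theorem \ref{t:1}, $X_n$ converges if and only if $S_r$ has a limit $S\in[-\infty,\infty]$, and then $\gamma=\tanh S$. Now take any $t_x\ge0$ with $\sum_xt_x=\infty$. Decreasing the $t_x$, we can make them at most $1/2$ and make their sums over dyadic blocks tend to $0$, while the series still diverges. For a suitable choice of signs in $b(x)=\pm t_x$ the sequence $S_r$ oscillates, and so $X(n)/\sqrt n$ has no limit law.
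\end{rem}

Let us compare these results with earlier work. Skew Brownian limits of perturbed walks go back to Harrison and Shepp \cite{HS}. After \cite{IP}, unbounded jumps were treated in \cite{NP} for walks restarted at zero and in \cite{PV} for oscillating walks; a local limit theorem for the latter is proved in \cite{EPW}. The closest result is that of Pavlyukevich and Pilipenko \cite[Theorem 3.5]{PP}. There the membrane is finite, the jumps from it are integrable, and on each side of it the jumps have one fixed centered distribution with finite variance. For irreducible chains with a fixed starting point, this convergence is a special case of Theorem \ref{t:2}(a). The paper \cite{PP} also treats star graphs, which we do not. Limits with jump-type exit from zero were obtained in \cite{PPr,IPP} for positive jumps attracted to a stable law. A skew Brownian limit for a symmetric walk with a non-integrable jump from zero was found in \cite{PS}. Local perturbations are known to be invisible in dimensions $d\ge2$ \cite{PSz}, and Corollary \ref{c:inf} shows that infinite variance has the same effect on the line. The subject is surveyed in \cite{Book,P26}. To our knowledge, the necessary and sufficient conditions above, the treatment of infinitely many perturbed sites with unbounded jumps on both half-lines, and Corollary \ref{c:inf} are new. For nearest-neighbour chains one can use instead the classical method of scale and speed \cite{Stone}.

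Our proofs use resolvents, as was done for stable walks in \cite{DIP}. Splitting a resolvent at the hitting time of a point is standard in excursion theory \cite{Rogers}, and power test functions go back to Lamperti \cite{Lamperti}. Lemma \ref{l:local} rests on a discrete Tanaka formula, as does the decomposition in \cite{IP}. The additional ingredients are the identification of the boundary condition from the invariance of $\mu$, and correctors that absorb a drift satisfying only (A3).

Theorem \ref{t:1} is proved in Section \ref{s:2}, and Theorem \ref{t:2} with its corollary in Section \ref{s:3}. The proofs of all lemmas are collected in the Appendix. The letters $c,C$ denote positive constants which may change from line to line. Standard facts on regular variation, such as Potter's bounds, are in \cite{BGT}.

\section{Proof of Theorem \ref{t:1}}\label{s:2}

\subsection{Decomposition of the resolvent}

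We write $\nu(g)$ for $\int g\,\dd\nu$. Put $\psi(y):=\exp(-\sqrt2|y|/\sigma(y))$ and
\[
R^0g(y):=\frac1{\sqrt2\,\sigma(y)}\int_{\{z:\,yz>0\}}\Big(e^{-\sqrt2|y-z|/\sigma(y)}-e^{-\sqrt2|y+z|/\sigma(y)}\Big)g(z)\,\dd z .
\]
If $g$ is bounded and continuous off $0$, the bounded continuous solutions of $f-\cA f=g$ on $\R\setminus\{0\}$ are exactly the functions $f=R^0g+f(0)\psi$. Note that $B\psi<0$ and $R^01=1-\psi$. Hence
\[
\rho(g):=B(R^0g)/|B\psi|
\]
defines an absolutely continuous probability measure $\rho=\rho_{\alpha,w}$, and
\begin{equation}\label{rhoB}
\rho(f-\cA f)-f(0)=Bf/|B\psi|,\qquad f\in\cC .
\end{equation}
If $f\in\cC$ and $f''$ decays exponentially, then
\begin{equation}\label{rep}
f(\pm u)-f(0)=-\int_0^\infty(u\wedge y)f''(\pm y)\,\dd y,\qquad u\ge0 .
\end{equation}
Consequently, for such $f$ and every $\alpha\in(0,1]$,
\begin{equation}\label{B2}
Bf=-\int_0^\infty\big(w_+f''(y)+w_-f''(-y)\big)y^{1-\alpha}\,\dd y .
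\end{equation}

\begin{lem}\label{l:limit}
The operator $(\cA,\cD)$ generates a conservative Feller semigroup on $C_0(\R)$. Its resolvent $R=(I-\cA)^{-1}$ is given by $Rg=R^0g+\rho(g)\psi$.
\end{lem}

Let $P$ be the transition operator of $X$. Put $\Delta:=P-I$, $s:=n/(n+1)$ and
\[
R_n:=(I-n\Delta)^{-1}=(1-s)\sum_{k\ge0}s^kP^k .
\]
Its matrix entries are denoted by $R_n(x,y)$. For a function $g$ on $\R$ write $g^{[n]}(x):=g(x/a_n)$, $x\in\Z$. Define probability measures $\rho_n$ on $\R$ by
\[
\rho_n(g):=R_ng^{[n]}(0).
\]
We need the following form of the Trotter--Kurtz theorem \cite[Theorems 1.6.5 and 4.2.12]{EK}.

\begin{prop}\label{p:EK}
Suppose that for each $f\in\cD$ there are bounded functions $u_n$ on $\Z$ such that $u_n-f^{[n]}\to0$ and $n\Delta u_n-(\cA f)^{[n]}\to0$ uniformly. Then $X_n\Rightarrow Z_{\alpha,w}$.
\end{prop}

The next three lemmas hold under (A1)--(A3). The first shows that the behaviour of the chain near the origin enters the resolvent only through $\rho_n$.

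\begin{lem}\label{l:res}
{\rm(a)} If $g\in C_c(\R)$ and $p\in(0,2)$, then $|R_ng^{[n]}(x)|\le C(a_n/|x|)^p$ for all $x\ne0$ and all large $n$.

\noindent{\rm(b)} If $g\in C_0(\R)$, then $R_ng^{[n]}-(R^0g+\rho_n(g)\psi)^{[n]}\to0$ uniformly on $\Z$.
\end{lem}

\begin{lem}\label{l:zero}
$\lim_{\delta\to0}\limsup_{n\to\infty}\rho_n([-\delta,\delta])=0$.
\end{lem}

\begin{lem}\label{l:mu}
If $\rho_n$ converges weakly to a probability measure $\rho_\infty$, then
\[
R_n(0,0)\,\mu(g^{[n]})\to\rho_\infty(g+Gg),\qquad g\in C_c(\R),
\]
where $Gg(y):=2\sigma^{-2}(y)\int_{\{z:\,yz>0\}}(|y|\wedge|z|)g(z)\,\dd z$.
\end{lem}

Suppose that $\rho_n\Rightarrow\rho_{\alpha,w}$. For $f=Rg\in\cD$ put $u_n:=R_ng^{[n]}$. Then $u_n-f^{[n]}\to0$ uniformly by Lemmas \ref{l:limit} and \ref{l:res}(b), and $n\Delta u_n-(\cA f)^{[n]}=u_n-f^{[n]}$. By Proposition \ref{p:EK},
\begin{equation}\label{red}
\rho_n\Rightarrow\rho_{\alpha,w}\quad\text{implies}\quad X_n\Rightarrow Z_{\alpha,w}.
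\end{equation}

\subsection{Analysis of the measures $\rho_n$}\label{s:22}

\noindent{\sc Proof that} (iii) {\sc implies} (ii). Put $w_\pm=c_\pm\sigma_\pm^2$. By (iii), the measures $\nu_n(g):=\mu(g^{[n]})/M(a_n)$ converge vaguely to the measure $\nu$ with density $(2-\alpha)c_\pm|y|^{1-\alpha}$ on $\{\pm y>0\}$. Fix $p\in(2-\alpha,2)$. Potter's bounds, applied on dyadic blocks, give
\begin{equation}\label{UI}
\lim_{K\to\infty}\limsup_{n\to\infty}\int_{|y|>K}|y|^{-p}\,\nu_n(\dd y)=0 .
\end{equation}
Take $g\in C_c(\R)$ and a subsequence along which $\rho_n(g)$ has a limit $\beta$. Put $f:=R^0g+\beta\psi$. Since $\mu$ is invariant,
\[
\mu(R_ng^{[n]})=\mu(g^{[n]}).
\]
Divide by $M(a_n)$ and pass to the limit, using both parts of Lemma \ref{l:res} and \eqref{UI}. We get $\nu(f)=\nu(g)$, that is, $\nu(\cA f)=0$. As $f''$ decays exponentially, \eqref{B2} turns this into $Bf=0$, which means that $\beta=\rho_{\alpha,w}(g)$. Thus $\rho_n$ converges vaguely, and hence weakly, to the probability measure $\rho_{\alpha,w}$. By \eqref{red}, $X_n\Rightarrow Z_{\alpha,w}$.

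\medskip
\noindent{\sc Proof that} (ii) {\sc implies} (i). There is $t\in(0,1)$ for which $X_n(t)$ converges in distribution. The sequence $[nt]$ takes every positive integer value, and $a_{[nt]}/a_n\to\sqrt t$. This gives (i).

\medskip
\noindent{\sc Proof that} (i) {\sc implies} (iii). Let $X(0)=x_0$ and $X(n)/a_n\Rightarrow\zeta$. Since $a_n$ is regularly varying, for $g\in C_0(\R)$ we have
\[
R_ng^{[n]}(x_0)\to\int_0^\infty e^{-t}\,\E g(\sqrt t\,\zeta)\,\dd t=:\rho_\infty(g).
\]
By Lemma \ref{l:res}(b), $R_ng^{[n]}(x_0)-\rho_n(g)\to0$. So $\rho_n\Rightarrow\rho_\infty$, and $\rho_\infty(\{0\})=0$ by Lemma \ref{l:zero}. The Radon measure $\nu(g):=\rho_\infty(g+Gg)$ has no atom at $0$, and
\[
\nu([-y,y])=\rho_\infty([-y,y])+\int_0^yk(z)\,\dd z,\qquad
k(z):=\int\frac{2(|u|\wedge z)}{\sigma^2(u)}\,\rho_\infty(\dd u).
\]
The function $k$ is positive and nondecreasing on $(0,\infty)$, and $k(z)=o(z)$ as $z\to\infty$.

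Let $y,y'>0$ be such that $\pm y,\pm y'$ are not atoms of $\nu$. By Lemma \ref{l:mu},
\[
\frac{M(ry)}{M(ry')}\to\frac{\nu([-y,y])}{\nu([-y',y'])},\qquad
\frac{M_\pm(ry)}{M(ry)}\to\frac{\nu(\pm(0,y])}{\nu([-y,y])}
\]
along $r=a_n$. By monotonicity and $a_{n+1}/a_n\to1$, the same holds as $r\to\infty$ through the reals. Hence $c_\pm$ exist, $M$ is regularly varying of some index $\beta$, and $\nu([-y,y])=Cy^\beta$. The properties of $k$ force $1\le\beta<2$. This proves Theorem \ref{t:1}.

\section{Proof of Theorem \ref{t:2}}\label{s:3}

\subsection{Decomposition of the generator}

For $f\in\cC$ put $J(f):=f'(0+)-f'(0-)$.

\begin{lem}\label{l:taylor}
Assume {\rm(A1)} and {\rm(A2)}. For $f\in\cC$ and $x\notin A$,
\[
n\Delta f^{[n]}(x)=\cA f(x/a_n)+\frac n{a_n}\big(f'(x/a_n)b(x)+J(f)\kappa(x)\big)+\ve_n(x),
\]
where $\sup_{n,x}|\ve_n(x)|<\infty$ and $\sup_{|x|\ge\delta a_n}|\ve_n(x)|\to0$ for each $\delta>0$.
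\end{lem}

Set
\[
\lambda_n(x):=\frac n{a_n}R_n(0,x),\qquad \Phi_n(f):=\rho_n(f-\cA f)-f(0).
\]
Note that $\Phi_n(\psi)=-1$ and $\Phi_n(Rg)=\rho_n(g)-\rho(g)$. In view of \eqref{red}, to prove that $X_n\Rightarrow Z_{\alpha,w}$ it is enough to show that
\begin{equation}\label{goal}
\Phi_n(f)\to0\quad\text{for all } f=Rg,\ g\in C_c(\R).
\end{equation}
These $f$ satisfy $Bf=0$, and $f''$ decays exponentially.

For bounded $u:\Z\to\R$, the identity $R_n(I-n\Delta)u=u$ gives
\begin{equation}\label{basic}
R_nu(0)-u(0)=\sum_x\lambda_n(x)\,a_n\Delta u(x).
\end{equation}
Together with Lemmas \ref{l:taylor} and \ref{l:zero} this yields, for $f\in\cC$,
\begin{equation}\label{Phi}
\Phi_n(f)=\sum_{j\in A}\lambda_n(j)\,a_n\Delta f^{[n]}(j)
+\sum_{x\notin A}\lambda_n(x)\big(f'(x/a_n)b(x)+J(f)\kappa(x)\big)+o(1).
\end{equation}

\begin{lem}\label{l:local}
Assume {\rm(A1)}, {\rm(A2)} and $\sum_{x\notin A}\theta(x)<\infty$. Then:

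\noindent{\rm(a)} $0<\lambda_n(x)/\lambda_n(0)\uparrow\mu(x)$ as $n\to\infty$, for each $x$;

\noindent{\rm(b)} there are $N,C$ such that $\lambda_n(z)\E|\xi_z|\le C\rho_n(\pm(0,\infty))$ for $\pm z>N$ and all $n$;

\noindent{\rm(c)} the sequences $\lambda_n(0)$, $\sup_{x\notin A}\lambda_n(x)\E|\xi_x|$, $\sum_{x\notin A}\lambda_n(x)\kappa(x)$ and $\lambda_n(0)\ell(a_n)$ are bounded.
\end{lem}

In particular, for $x\notin A$,
\begin{equation}\label{dom}
\lambda_n(x)|b(x)|\le C\theta(x),\qquad
\lambda_n(x)\kappa(x)\le C\min\Big(\mu(x)\kappa(x),\frac{\kappa(x)}{\E|\xi_x|}\Big).
\end{equation}
These bounds justify the passages to the limit in \eqref{Phi} below.

\subsection{Integrable jumps from the membrane}

Let $d_\pm(x):=\E(x+\xi_x)^\pm-x^\pm$. For $x\notin A$ we have $d_\pm(x)=\kappa(x)\pm b(x)\1_{\{\pm x>0\}}$. For every fixed $x\in\Z$, the factor multiplying $\lambda_n(x)$ in \eqref{Phi} tends to $f'(0+)d_+(x)-f'(0-)d_-(x)$. For $x\in A$ this follows by dominated convergence, since $f$ is Lipschitz.

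Suppose first that $\sum\mu(x)\kappa(x)=\infty$. By Lemma \ref{l:local}(a,c) and monotone convergence, $\lambda_n(0)\to0$, and so $\lambda_n(x)\to0$ for all $x$. By \eqref{Phi} and \eqref{dom}, $\Phi_n(f)\to0$ whenever $J(f)=0$. This is \eqref{goal} for $\alpha=1$ and $w_+=w_-=1$. If \eqref{K} held, the same argument would give $\Phi_n(f)\to0$ for all $f\in\cC$, contrary to $\Phi_n(\psi)=-1$. So \eqref{K} excludes this case.

Now suppose that $\sum\mu(x)\kappa(x)<\infty$. Consider any subsequence along which $\lambda_n(0)$ converges, say to $\lambda$. Then $\lambda_n(x)\to\lambda\mu(x)$. If $\lambda=0$, then \eqref{Phi} and \eqref{dom} again contradict $\Phi_n(\psi)=-1$. So $\lambda>0$, and $\mu(x)|b(x)|\le C\theta(x)/\lambda$. Thus the series \eqref{w} converge absolutely, and along the subsequence
\[
\Phi_n(f)\to\lambda\big(w_+f'(0+)-w_-f'(0-)\big),\qquad f\in\cC .
\]
For $f=(1-\psi)\1_{\pm(0,\infty)}$ this reads $\rho_n(\pm(0,\infty))\to\sqrt2\,\lambda w_\pm/\sigma_\pm$. Lemma \ref{l:local}(b), with one fixed $z$, shows that $w_\pm>0$. Since $\lambda_n(0)$ is bounded and $w$ does not depend on the subsequence, \eqref{goal} follows. Part (a) is proved.

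\begin{proof}[Proof of Corollary \ref{c:inf}]
Here $\sigma_\pm=1$ and $\theta\equiv0$, so it suffices to show that $\sum\mu(x)\kappa(x)=\infty$. Suppose not. We have just seen that then $\rho_n\Rightarrow\rho_{1,w}$ with $w_\pm>0$. This measure charges both $(0,1)$ and $(-1,0)$. By Lemma \ref{l:local}, $R_n(0,x)\le C\mu(x)a_n/n$. Hence $M_\pm(a_n)\ge cn/a_n$ for large $n$, and therefore $M_\pm(r)\ge cr/L(r)$ for large $r$. Thus, for $t$ exceeding some $t_0$,
\[
\sum_{\pm x>m}\mu(x)(t-|x|)^+\ge\frac t2\big(M_\pm(t/2)-M_\pm(m)\big)\ge\frac{ct^2}{L(t)}.
\]
As $\kappa(x)=\E(\xi^\mp-|x|)^+$ for $\pm x>m$, we obtain
\[
\sum_{x\notin A}\mu(x)\kappa(x)\ge c\,\E\frac{\xi^2}{L(|\xi|)}\1_{\{|\xi|>t_0\}}=c\int_{(t_0,\infty)}\frac{\dd L(t)}{L(t)} .
\]
The integral diverges: its part over $(r,r']$ is at least $1-L(r)/L(r')$, and $L(\infty)=\infty$. This is a contradiction.
\end{proof}

\subsection{Non-integrable jumps from the membrane}

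Now $\ell(a_n)\to\infty$, so $\lambda_n(0)\to0$ by Lemma \ref{l:local}(c). By \eqref{K} and \eqref{dom}, the second sum in \eqref{Phi} tends to $0$. For $j\in A$,
\[
a_n\Delta f^{[n]}(j)=a_n\E\big(f(\xi_j/a_n)-f(0)\big)+O(1)=O(\ell(a_n)).
\]
As $\lambda_n(0)\ell(a_n)$ is bounded, replacing $\lambda_n(j)$ by $\lambda_n(0)\mu(j)$ in \eqref{Phi} costs $o(1)$. If $f''$ decays exponentially, \eqref{rep} then gives
\begin{equation}\label{Phi2}
\Phi_n(f)=-\lambda_n(0)\int_0^\infty\big(f''(y)\ell_+(a_ny)+f''(-y)\ell_-(a_ny)\big)\dd y+o(1).
\end{equation}

Suppose that $\ell$ satisfies the conditions in part (b). Then $\ell_\pm(a_ny)/\ell(a_n)\to w_\pm y^{1-\alpha}$, and these ratios are at most $1\vee y$ by concavity. By \eqref{Phi2} and \eqref{B2},
\[
\Phi_n(f)=\lambda_n(0)\ell(a_n)\,Bf+o(1),
\]
which proves \eqref{goal}.

Conversely, suppose that $X_n$ converges. By Section \ref{s:22}, $\rho_n\Rightarrow\rho_{\alpha,w}$ for some $\alpha$ and $w$, and we may normalize so that $w_++w_-=1$. By \eqref{rhoB}, $\Phi_n(f)\to Bf/|B\psi|$ for $f\in\cC$. Taking $f(y)=1-\exp(-ty^\pm)$ in \eqref{Phi2} and \eqref{B2}, we find that
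\[
\int_0^\infty e^{-ty}\lambda_n(0)\ell_\pm(a_ny)\,\dd y\to\frac{w_\pm}{|B\psi|}\int_0^\infty e^{-ty}y^{1-\alpha}\,\dd y,\qquad t>0 .
\]
The continuity theorem for Laplace transforms and the monotonicity of $\ell_\pm$ give $\lambda_n(0)\ell_\pm(a_ny)\to w_\pm y^{1-\alpha}/|B\psi|$ for all $y>0$. Since $a_{n+1}/a_n\to1$, it follows that $\ell_\pm(ry)/\ell(r)\to w_\pm y^{1-\alpha}$ as $r\to\infty$. This proves Theorem \ref{t:2}.

\section{Appendix}

We write $a$ for $a_n$ and begin with the two lemmas that need no preparation.

\begin{proof}[Proof of Lemma \ref{l:limit}]
By the Hille--Yosida theorem \cite[Theorem 4.2.2]{EK}, we have to check that $\lambda-\cA$ maps $\cD$ onto $C_0(\R)$ for some $\lambda>0$, that $\cD$ is dense, and that the positive maximum principle holds.

For $g\in C_0(\R)$ the function $f=R^0g+\rho(g)\psi$ lies in $\cD$ and solves $f-\cA f=g$. This gives the first property and the formula for $R$.

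Put $\psi_t(y):=\psi(ty)$, so that $B\psi_t=t^\alpha B\psi$. If $f\in C_c^\infty(\R)$ is constant near $0$, then $f-(Bf/B\psi_t)\psi_t$ belongs to $\cD$ and tends to $f$ uniformly as $t\to\infty$. So $\cD$ is dense.

The maximum principle needs checking only when $f\in\cD$ attains its maximum at $0$. Let, say, $w_+>0$. Then $Bf=0$ forces $f'(0+)=0$ if $\alpha=1$, and forces $f$ to be constant on $[0,\infty)$ if $\alpha<1$. In both cases $f''(0+)\le0$, so $\cA f(0)\le0$.

Finally, the kernel of $R$ has total mass $R^01+\psi=1$, so the semigroup is conservative.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:taylor}]
The function $h(y):=f(y)-J(f)y^+$ has a bounded Lipschitz derivative on $\R$. Hence $Q(y,u):=h(y+u)-h(y)-h'(y)u$ satisfies $|Q(y,u)|\le C(u^2\wedge|u|)$. Since $\E(x+\xi_x)^+-x^+=b(x)\1_{\{x>0\}}+\kappa(x)$, the expansion holds with
\[
\ve_n(x)=n\E Q(x/a,\xi_x/a)-\cA f(x/a).
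\]
By (A1),
\begin{equation}\label{mom}
\sup_n\sup_{x\notin A}n\E\big((\xi_x/a)^2\wedge|\xi_x/a|\big)<\infty,
\end{equation}
so $\ve_n$ is uniformly bounded.

Fix $0<\eta<\delta/2$. By (A1), the event $\{|\xi_x|>\eta a\}$ contributes $o(1)$ to $n\E Q$, uniformly in $x\notin A$. For $|y|\ge\delta$ and $|u|\le\eta$ we have $|Q(y,u)-f''(y)u^2/2|\le\omega(\eta)u^2$, where $\omega(0+)=0$. For large $n$, the quantity $na^{-2}\E\xi_x^2\1_{\{|\xi_x|\le\eta a\}}$ is bounded by a constant independent of $\eta$ and $x$. It differs from $\sigma^2(x)$ by $o(1)$ uniformly in $\delta a\le|x|\le Ka$, for each $K$. This follows from (A2), because by (A1) moving the truncation level from $\eta a$ to $|x|$ changes the expectation by $o(L(a))$. On $|x|>Ka$ we use that $f''$ vanishes at infinity. Let $n\to\infty$, and then $\eta\to0$ and $K\to\infty$.
\end{proof}

Three auxiliary results come next. They assume (A1)--(A3). Put
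\[
\Delta^\circ u(x):=\E\big(u(x+\xi_x)-u(x)\big)\1_{\{|\xi_x|\le|x|/2\}} .
\]
We shall use repeatedly that, by (A1), $\PP\{|\xi_x|>\eta|x|\}=o(L(|x|)/x^2)$ as $|x|\to\infty$, for each $\eta>0$.

\begin{lem}\label{l:corr}
For each $p\in\R$ there is $U_p:\Z\to[0,\infty)$ such that, as $|x|\to\infty$, $U_p(x)=o(|x|^p)$ and
\begin{equation}\label{U}
\Delta^\circ U_p(x)\ge|x|^{p-1}|b(x)|-o\big(|x|^{p-2}L(|x|)\big).
\end{equation}
The functions $V_p^\pm(x):=|x|^p\pm|p|U_p(x)$ satisfy $V_p^\pm(x)\sim|x|^p$ and
\begin{equation}\label{V}
\pm\Delta^\circ V_p^\pm(x)\ge\Big(\pm\tfrac12p(p-1)\sigma^2(x)-o(1)\Big)|x|^{p-2}L(|x|).
\end{equation}
\end{lem}

\begin{proof}
Take $\varphi:\R\to[0,\infty)$ which vanishes outside $[1/2,2]$, equals $|y-1|$ near $1$, and is smooth off $1$. Put $\varphi'(1):=0$. Since $\varphi(y)-|y-1|$ has a bounded second derivative,
\[
\varphi(y+u)-\varphi(y)\ge\varphi'(y)u+|u|\1_{\{y=1\}}-Cu^2 .
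\]
Define
\[
U_p(x):=2\sum_{z\notin A}\theta(z)|z|^p\varphi(x/z).
\]
If $|u|\le|x|/2$, only the $z$ with $|x|/4\le|z|\le3|x|$ contribute to $U_p(x+u)$. The sum $\Theta(x)$ of $\theta(z)$ over these $z$ tends to $0$ by (A3). Hence $U_p(x)=o(|x|^p)$ and, for such $u$ and $x\notin A$,
\[
U_p(x+u)-U_p(x)\ge k(x)u+2\theta(x)|x|^{p-1}|u|-C\Theta(x)|x|^{p-2}u^2,
\]
where $|k(x)|\le C\Theta(x)|x|^{p-1}$. Put $u=\xi_x$ and integrate over $\{|\xi_x|\le|x|/2\}$. By (A1), the truncation changes $\E\xi_x$ and $\E|\xi_x|$ by $o(L(|x|)/|x|)$. As $\theta(x)\E|\xi_x|=|b(x)|$, we obtain
\[
\Delta^\circ U_p(x)\ge(2-C\Theta(x))|x|^{p-1}|b(x)|-o\big(|x|^{p-2}L(|x|)\big),
\]
which gives \eqref{U}.

Splitting at $|\xi_x|=\eta|x|$ with $\eta$ small shows that $\E|\xi_x/x|^3\1_{\{|\xi_x|\le|x|/2\}}=o(L(|x|)/x^2)$. Taylor's formula, (A1) and (A2) therefore give
\[
\Delta^\circ|\cdot|^p(x)=p|x|^{p-1}\operatorname{sgn}(x)b(x)+\Big(\tfrac12p(p-1)\sigma^2(x)+o(1)\Big)|x|^{p-2}L(|x|).
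\]
Together with \eqref{U} this proves \eqref{V}.
\end{proof}

Let $\tau:=\inf\{k\ge0:X(k)=0\}$ and
\[
q_r(x):=\PP_x\Big\{\max_{k\le\tau}|X(k)|>r\Big\},\qquad
H_r(x):=\frac{L(r)}{r^2}\,\E_x\sum_{k<\tau}\1_{\{|X(k)|\le r\}} .
\]

\begin{lem}\label{l:hit}
The chain $X$ is recurrent. As $r\to\infty$, uniformly in $x\in\Z$,
\[
q_r(x)+H_r(x)\le C\big(1\wedge(|x|/r)\big)^{1/2}+o(1).
\]
\end{lem}

\begin{proof}
Add a constant to $V_{1/2}^-$ to obtain a nonnegative function $V$ with $V(x)\sim|x|^{1/2}$. On $\{|\xi_x|>|x|/2\}$ we have $V(x+\xi_x)\le C|x|^{-1/2}|\xi_x|$. By (A1) and \eqref{V}, for $N$ large enough,
\[
\Delta V(x)\le-c|x|^{-3/2}L(|x|),\qquad|x|>N .
\]
Let $\tau'$ be the hitting time of $[-N,N]$. Then $V(X(k\wedge\tau'))$ is a nonnegative supermartingale, so its paths are a.s.\ bounded. Since $V\to\infty$ and $X$ is irreducible, $\tau'<\infty$ a.s.\ from every starting point. Hence $X$ is recurrent.

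Define $q_r'$ and $H_r'$ with $\tau'$ in place of $\tau$. For $r>N$ they vanish on $[-N,N]$. For $N<|x|\le r$, optional stopping gives $q_r'(x)\le C(|x|/r)^{1/2}$ and
\[
\E_x\sum_{k<\tau'}|X(k)|^{-3/2}L(|X(k)|)\le C|x|^{1/2}.
\]
By Potter's bounds, $y^{-3/2}L(y)\ge cr^{-3/2}L(r)$ for $N<y\le r$, so $H_r'(x)\le C(|x|/r)^{1/2}$. For $|x|>r$ apply the strong Markov property at the first entrance into $[-r,r]$. Altogether, $F_r:=q_r'+H_r'$ satisfies $F_r(x)\le C(1\wedge(|x|/r))^{1/2}$ for all $x$.

Cutting the path at its visits to $[-N,N]\setminus\{0\}$ before $\tau$ gives
\[
q_r(x)+H_r(x)\le F_r(x)+\sum_{0<|j|\le N}\Big(\E_j\sum_{k<\tau}\1_{\{X(k)=j\}}\Big)\Big(\frac{L(r)}{r^2}+PF_r(j)\Big).
\]
The expectations are finite by irreducibility, and $PF_r(j)\to0$ by bounded convergence.
\end{proof}

\begin{lem}\label{l:ann}
Fix $0<\delta<K$, and let $T$ be the first time $k\geq0$ at which $|X(k)|\notin[\delta a,Ka]$. For each $f\in\cC$,
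\[
\sup_x\frac1n\,\E_x\sum_{k<T}\big|n\Delta f^{[n]}-(\cA f)^{[n]}\big|(X(k))\to0 .
\]
\end{lem}

\begin{proof}
By Lemma \ref{l:hit}, $\sup_x\E_xT=O(n)$. By (A1), $n\kappa(x)/a\to0$ uniformly in $|x|\ge\delta a$. In view of Lemma \ref{l:taylor}, it remains to show that $\sup_x\E_x\sum_{k<T}|b(X(k))|=o(a)$. The nonnegative function $U(x):=U_0(x)\1_{\{|x|\ge\delta a/2\}}$ tends to $0$ uniformly as $n\to\infty$. By \eqref{U}, uniformly in $\delta a\le|x|\le Ka$,
\[
\Delta U(x)\ge\Delta^\circ U_0(x)-U_0(x)\PP\{|\xi_x|>|x|/2\}\ge\frac{|b(x)|}{Ka}-o(1/n).
\]
Optional stopping gives $(Ka)^{-1}\E_x\sum_{k<T}|b(X(k))|\le\sup U+o(1/n)\E_xT\to0$, uniformly in $x$.
\end{proof}

We shall use Dynkin's formula in the following form. For bounded $u$ and an a.s.\ finite stopping time $T$,
\begin{equation}\label{dyn}
u(x)=\E_xs^Tu(X(T))+\frac1{n+1}\,\E_x\sum_{k<T}s^k(u-n\Delta u)(X(k)).
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:res}]
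Put $u_n:=R_ng^{[n]}$, so that $|u_n|\le\|g\|_\infty$.

(a) Let $\chi(x):=a^pV_{-p}^-(x)$ for $|x|\ge a$, and $\chi(x):=1$ otherwise. For large $n$, the ratio of $\chi(x)$ to $1\wedge(a/|x|)^p$ lies in $[1/2,2]$. Fix $p'\in(p,2)$. By \eqref{V}, (A1) and Potter's bounds, for $|x|\ge2a$,
\[
n\Delta\chi(x)\le na^p\Delta^\circ V^-_{-p}(x)+2n\PP\{|\xi_x|>|x|/2\}\le\frac{CnL(|x|)}{x^2}\le C\Big(\frac a{|x|}\Big)^{p'}.
\]
Hence there is $K\ge2$, independent of $n$, such that $\chi-n\Delta\chi\ge0$ and $g^{[n]}=0$ on $\{|x|\ge Ka\}$. The functions $2K^p\|g\|_\infty\chi\pm u_n$ are nonnegative on $\{|x|<Ka\}$. By \eqref{dyn}, with $T$ the hitting time of this set, they are nonnegative everywhere.

(b) By uniform approximation we may assume that $g\in C_c(\R)$. Put $f:=R^0g+u_n(0)\psi$ and $d_n:=u_n-f^{[n]}$. Here $f$ is a combination, with bounded coefficients, of two fixed elements of $\cC$. We have $d_n-n\Delta d_n=n\Delta f^{[n]}-(\cA f)^{[n]}$. By \eqref{dyn} and Lemma \ref{l:ann},
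\[
\sup|d_n|\le\sup_{|x|<\delta a}|d_n(x)|+\sup_{|x|>Ka}|d_n(x)|+o(1).
\]
By part (a), the second supremum is at most $C/K$ for large $n$. For $|x|<\delta a$ we have $|f^{[n]}(x)-u_n(0)|\le C\delta$. Also, by \eqref{dyn} with $T=\tau$ and Lemma \ref{l:hit},
\[
|u_n(x)-u_n(0)|\le2\|g\|_\infty\E_x(1-s^\tau)\le C\big(q_a(x)+H_a(x)\big)\le C\delta^{1/2}+o(1).
\]
Let $n\to\infty$, and then $\delta\to0$ and $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:zero}]
Let $V:=V_{3/2}^+$. By \eqref{V}, for $N$ large enough,
\[
\Delta^\circ V(x)-V(x)\PP\{|\xi_x|>|x|/2\}\ge c|x|^{-1/2}L(|x|),\qquad|x|>N .
\]
Put $v:=\max_{|x|\le N}V(x)$, and let $F$ be the finite set $\{V\le v\}$. Define $\widetilde V(x):=V(x)\vee v$ for $|x|\le2a$, and $\widetilde V(x):=v$ otherwise. Then $v\le\widetilde V\le Ca^{3/2}$. On $F$ the function $\widetilde V$ is minimal, so $\Delta\widetilde V\ge0$ there. For $x\notin F$ with $|x|\le a$ we have $\Delta\widetilde V(x)\ge c|x|^{-1/2}L(|x|)$.

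Let $T$ be the exit time from $[-a,a]$, and put $\Gamma(x):=\E_0\sum_{k<T}\1_{\{X(k)=x\}}$. By optional stopping,
\begin{equation}\label{Gam}
\sum_{x\notin F}\Gamma(x)|x|^{-1/2}L(|x|)\le Ca^{3/2}.
\end{equation}
Fix $z\notin F$. From each $j\in F$ there is a path of positive probability to $z$, and it lies in $[-a,a]$ for large $n$. Hence $\Gamma(j)\le C\Gamma(z)=O(a^{3/2})=o(n)$. Applying Potter's bounds in \eqref{Gam}, we conclude that
\[
\limsup_{n\to\infty}\frac1n\sum_{|x|\le2\delta a}\Gamma(x)\le C\delta^{1/2},
\]
with $C$ independent of $\delta\in(0,1/2)$.

Take a continuous $g$ with $\1_{[-\delta,\delta]}\le g\le\1_{[-2\delta,2\delta]}$. Then $\|R^0g\|_\infty\le C\delta$. By \eqref{dyn} and Lemma \ref{l:res}(b),
\[
\rho_n(g)\le\frac1n\sum_{|x|\le2\delta a}\Gamma(x)+\sup_{|x|>a}R_ng^{[n]}(x)
\le C\delta^{1/2}+\big(\psi(1)\vee\psi(-1)\big)\rho_n(g)+o(1).
\]
As $\psi(\pm1)<1$, this gives $\limsup_n\rho_n(g)\le C\delta^{1/2}$.
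\end{proof}

\begin{proof}[Proof of Lemma \ref{l:mu}]
Put $v_n(x):=n^{-1}\E_x\sum_{k<\tau}g^{[n]}(X(k))$. By Lemma \ref{l:hit}, $|v_n(x)|\le C(1\wedge(|x|/a))^{1/2}+o(1)$ uniformly in $x$. Since $\mu(x)$ is the mean number of visits to $x$ during an excursion from $0$,
\[
-n\Delta v_n=g^{[n]}-\mu(g^{[n]})\1_{\{0\}} .
\]
As $R_n(v_n-n\Delta v_n)(0)=v_n(0)=0$, it follows that
\[
R_n(0,0)\,\mu(g^{[n]})=\rho_n(g)+R_nv_n(0).
\]
The function $f:=Gg$ lies in $\cC$, vanishes at $0$ and satisfies $\cA f=-g$. So $d_n:=v_n-f^{[n]}$ is uniformly bounded, and $n\Delta d_n=(\cA f)^{[n]}-n\Delta f^{[n]}$ off $0$. Optional stopping at the time $T$ of Lemma \ref{l:ann} gives, uniformly in $x$,
\[
|d_n(x)|\le\E_x|d_n(X(T))|+o(1)\le C\delta^{1/2}+Cq_{Ka}(x)+o(1).
\]
Since $\delta$ and $K$ are arbitrary, Lemma \ref{l:hit} shows that $\sup_{|x|\le ya}|d_n(x)|\to0$ for every $y>0$. The sequence $(\rho_n)$ is tight, so $R_nv_n(0)=\rho_n(f)+o(1)\to\rho_\infty(f)$.
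\end{proof}

\begin{proof}[Proof of Lemma \ref{l:local}]
(a) Let $\tau^+$ be the first return time to $0$. Decomposing at the last visit to $0$ gives
\[
R_n(0,x)=R_n(0,0)\,\E_0\sum_{k<\tau^+}s^k\1_{\{X(k)=x\}} .
\]
The expectation is positive and increases to $\mu(x)$ as $s\uparrow1$.

(b) Choose $N\ge m$ with $\sum_{|x|>N}\theta(x)\le1/8$. By symmetry we consider only $z>N$. Then $\E\xi_z^+\ge\E|\xi_z|/4$. Put $u(x):=1-\exp(-(x-z)^+/a)$. The function $1-\exp(-y^+)$ is the sum of the convex function $y^+$ and a function whose derivative is bounded, Lipschitz and zero at $0$. Hence, by \eqref{mom},
\[
\Delta u(z)\ge\frac{\E\xi_z^+}a-\frac Cn,\qquad
\Delta u(x)\ge-\frac{|b(x)|}a-\frac Cn\quad\text{for }x>z,
\]
with $C$ independent of $z$. For $x<z$ we have $\Delta u(x)\ge0$. Now \eqref{basic} yields
\[
\tfrac14\lambda_n(z)\E|\xi_z|\le C\rho_n((0,\infty))+\sum_{x>z}\theta(x)\lambda_n(x)\E|\xi_x| .
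\]
The quantity $\Lambda_n:=\sup_{z>N}\lambda_n(z)\E|\xi_z|$ is finite, because $\sup_{x\notin A}\E|\xi_x|<\infty$ by (A1). It satisfies $\Lambda_n/4\le C\rho_n((0,\infty))+\Lambda_n/8$, which proves (b).

(c) By (a), and (b) with one fixed $z$, the sequence $\lambda_n(0)$ is bounded. So is $\lambda_n(x)$ for each $x$. Together with (b) this bounds $\sup_{x\notin A}\lambda_n(x)\E|\xi_x|$, and therefore also $\sum_{x\notin A}\lambda_n(x)|b(x)|$. Apply \eqref{Phi} to $f(y)=1-e^{-|y|}$. Here $\Phi_n(f)$ is bounded, $J(f)=2$, and
\[
a\Delta f^{[n]}(j)\ge\tfrac12\E(|\xi_j|\wedge a)-2m,\qquad j\in A .
\]
It follows that $\sum_{j\in A}\lambda_n(j)\E(|\xi_j|\wedge a)+\sum_{x\notin A}\lambda_n(x)\kappa(x)$ is bounded. By (a), the first sum is at least $c\lambda_n(0)\ell(a)$.
\end{proof}

\end{document}
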